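\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bfs}{\mathbf{s}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A short proof that generalized cluster monomials are theta functions}
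\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheung, Kelley, and Musiker proved that the cluster monomials of a reciprocal generalized cluster algebra are theta functions. We give a short proof of this theorem which starts from the definitions. Mutation invariance of the scattering diagram is obtained by comparing two diagrams through their action on one monomial, and the wall-crossing property of theta functions by following one coefficient along a ray. The Laurent phenomenon and the sign-coherence of $g$-vectors are consequences of the argument, and reciprocity is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fomin and Zelevinsky \cite{FZ} defined cluster algebras by means of binomial exchange relations. Chekhov and Shapiro \cite{CS} later allowed exchange polynomials of any degree, and the resulting rings are known as \emph{generalized cluster algebras}. In the ordinary case, Gross, Hacking, Keel, and Kontsevich \cite{GHKK} attached to each seed a \emph{scattering diagram}, in the sense of \cite{KS06,GS}. They showed that every cluster monomial is a \emph{theta function}, that is, a sum over the broken lines in this diagram.

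Cheung, Kelley, and Musiker \cite{CKM} carried this over to generalized cluster algebras with reciprocal exchange polynomials. Our purpose is to give a short and self-contained proof of their main result, \cite[Theorem 1.1]{CKM}, in its precise form:

\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro1}
Let $\bfs$ be a generalized torus seed whose fixed data satisfies the injectivity assumption, and let $Q$ be a generic point of its positive chamber. For every lattice point $m$ of a cluster chamber, the theta function $\vartheta_{Q,m}$ is a Laurent polynomial, and it is the expansion in $\bfs$ of a cluster monomial. Every cluster monomial arises in this way.
\end{theorem}

We also recover their second main result, \cite[Theorem 1.2]{CKM}:

\begin{theorem}[Theorem \ref{thm:coherence}]
For arbitrary fixed data, the $g$-vectors of the cluster variables in any one seed are sign-coherent.
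\end{theorem}

The proof in \cite{CKM}, like the independent one of Mou \cite{Mou}, follows \cite{GHKK} and rests on two substantial results. The first is the mutation invariance of the scattering diagram. The difficulty here is that the diagrams of adjacent seeds are defined over different completions. It is overcome by building a third diagram, containing a ``slab'', over a third completion. This is \cite[Theorem 1.28]{GHKK}, whose long proof is invoked but not reproduced in \cite{CKM}. For ordinary cluster algebras, Nakanishi \cite[Part III, Lemma 6.16]{Nak} has a simpler treatment of this step, based on an explicit construction of the diagram and on identities for dilogarithm elements. The second result is the theorem of Carl, Pumperla, and Siebert \cite[Section 4]{CPS} that theta functions obey the wall-crossing rule, which is proved by deforming broken lines through the joints of the diagram. With both in hand, one glues a scheme from the chambers and identifies it with the cluster variety.

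We prove each of the two results by a direct induction. For mutation invariance, we transport a single monomial through both diagrams. The two resulting families share four elementary properties, and these properties determine the walls. Only individual coefficients are compared, so no common completion is required. For the wall-crossing rule, we write down a family which obeys the rule by construction, and observe that its coefficients satisfy the recursion that counts broken lines by their last bend. Theorem \ref{thm:intro1} then follows by induction on the number of mutations. The proof needs no slabs, no analysis of joints, no gluing of tori and no positivity, and it does not assume the Laurent phenomenon.

\subsubsection*{Structure of the article}

Section \ref{sec:background} fixes notation for seeds and cluster monomials. Section \ref{sec:diagrams} defines generalized cluster scattering diagrams, recalls why they exist, and proves their mutation invariance (Theorem \ref{thm:mutation}). Section \ref{sec:theta} proves the wall-crossing rule for theta functions (Theorem \ref{thm:crossing}) and then the two theorems above.

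\begin{remark}
To our knowledge, the proofs of Theorems \ref{thm:mutation} and \ref{thm:crossing} and the derivation of Laurentness in Theorem \ref{thm:main} are new. They draw on earlier ideas. The first is modeled on the order-by-order uniqueness arguments of \cite{KS06,GS}, and reading wall functions off their action on a monomial is familiar in rank two (see for instance \cite{Rea}). Evaluating the coefficient of $z^q$ near the point $q$ comes from the structure constants of \cite[Section 6]{GHKK}. The remaining proofs are known, and are included so that nothing has to be quoted. Theorem \ref{thm:existence} is proved as in \cite{KS14} and \cite[Section 1.2]{GHKK}. Propositions \ref{prop:positive} and \ref{prop:lines} and Theorem \ref{thm:coherence} are proved as in \cite{GHKK,CKM}; see also \cite{RS} on the mutation of broken lines.
\end{remark}

\begin{remark}
Non-reciprocal exchange polynomials were already treated by Mou \cite{Mou} and by Burcroff, Lee, and Mou \cite{BLM}. The latter also prove positivity, which is not part of the theorem of \cite{CKM} and which we do not address. A geometric explanation of mutation invariance, through counts of non-archimedean disks, appears in \cite{KWY}.
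\end{remark}

\section{Background}
\label{sec:background}

We use the conventions of \cite{CKM}. The ground ring $R$ is any integral domain containing $\QQ$. In \cite{CKM} it is the polynomial ring in the exchange coefficients over a field of characteristic zero.

\subsection{Fixed data and generalized torus seeds}

The \emph{fixed data} consists of a lattice $N$ with a skew-symmetric form $\{\cdot,\cdot\}\colon N\times N\to\QQ$, a saturated sublattice $N_\uf$, a finite-index sublattice $N^\circ$, index sets $I_\uf\subseteq I$, and positive integers $d_i$ for $i\in I$ and $r_i$ for $i\in I_\uf$. We require $\{N_\uf,N^\circ\}\subseteq\ZZ$ and $\{N,N_\uf\cap N^\circ\}\subseteq\ZZ$. Put $M^\circ=\mathrm{Hom}(N^\circ,\ZZ)$ and $M_\RR=\mathrm{Hom}(N,\RR)$. For $n\in N\setminus\{0\}$, let $n^\circ$ be the generator of $\RR_{\ge0}n\cap N^\circ$. Define
\[
p\colon N_\uf\to M^\circ,\qquad p(n)=\{n,\cdot\},
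\]
so that $\pair{n}{p(n)}=0$. The \emph{injectivity assumption} says that $p$ is injective. It is in force everywhere except in Theorem \ref{thm:coherence}.

\begin{definition}
A \emph{generalized torus seed} $\bfs$ is a basis $\{e_i\}_{i\in I}$ of $N$, such that $\{e_i\}_{i\in I_\uf}$ is a basis of $N_\uf$ and $\{d_ie_i\}_{i\in I}$ is a basis of $N^\circ$, together with \emph{exchange polynomials}
\[
P_i(t)=\sum_{j=0}^{r_i}a_{i,j}t^j\in R[t],\qquad a_{i,0}=a_{i,r_i}=1\qquad(i\in I_\uf).
\]
\end{definition}

The seed is \emph{reciprocal} if $a_{i,j}=a_{i,r_i-j}$ for all $i,j$, but we do not assume this. Let $\{f_i\}$ be the basis of $M^\circ$ dual to $\{d_ie_i\}$, and put $\epsilon_{ij}=\{e_i,e_j\}d_j$ and $v_i=p(e_i)$. In $R[M^\circ]$ we abbreviate $y^n=z^{p(n)}$ and $y_i=z^{v_i}$. The \emph{positive chamber} is
\[
\cC^+_\bfs=\{x\in M_\RR:\pair{e_i}{x}\ge0\text{ for all }i\in I_\uf\}.
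\]

\subsection{Mutation and cluster monomials}

For $k\in I_\uf$, the seed $\bfs'=\mu_k(\bfs)$ is given by
\[
e_k'=-e_k,\qquad P_k'(t)=t^{r_k}P_k(1/t),\qquad e_i'=e_i+r_k[\epsilon_{ik}]_+e_k,\qquad P_i'=P_i\qquad(i\ne k),
\]
where $[b]_+=\max(b,0)$. This mutation comes with an automorphism $\mu_k^*$ of the fraction field of $R[M^\circ]$ and a piecewise linear bijection $T_k$ of $M_\RR$:
\[
\mu_k^*(z^q)=z^qP_k(y_k)^{-\pair{d_ke_k}{q}},\qquad T_k(x)=x+r_k\,[\pair{d_ke_k}{x}]_+\,v_k .
\]

Let $\cH_\pm$ be the \emph{open} half-spaces where $\pm\pair{e_k}{\cdot}>0$. The map $T_k$ fixes $e_k^\perp$ pointwise and preserves $\cH_\pm$. On the closure of $\cH_\pm$ it agrees with a linear map $T_\pm$, where $T_-$ is the identity. We let $T_\pm$ act on formal sums of monomials through their exponents. We also let $T_\pm$ act on $N$, with $T_-(n)=n$ and $T_+(n)=n+r_k\{n,d_ke_k\}e_k$. These maps are automorphisms of $M^\circ$, $N$, $N^\circ$ and $N_\uf$, and substitution gives
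\begin{equation}
\label{eq:T}
\pair{T_\pm n}{T_\pm x}=\pair{n}{x},\qquad p(T_\pm n)=T_\pm p(n),\qquad T_k(v_i)=v_i'\quad(i\ne k).
\end{equation}

The exchange polynomials enter the proofs of mutation invariance through one identity.

\begin{lemma}
\label{lem:identity}
If $q\in M^\circ\cap\cH_\pm$ and $b=|\pair{d_ke_k}{q}|$, then
$T_\pm(z^q)\,P_k'(y_k')^{b}=T_\mp\bigl(z^qP_k(y_k)^{b}\bigr)$.
\end{lemma}

\begin{proof}
We have $P_k'(y_k')=y_k^{-r_k}P_k(y_k)$ and $T_+(z^q)=z^qy_k^{\pm r_kb}$, and $T_+$ fixes $y_k$. So both sides equal $z^qP_k(y_k)^b$ if $q\in\cH_+$, and both equal $z^qy_k^{-r_kb}P_k(y_k)^b$ if $q\in\cH_-$.
\end{proof}

For a sequence $w=(k_1,\dots,k_l)$ in $I_\uf$, let $\bfs_w$ be the seed obtained by mutating in these directions in turn. Put $T_w=T_{k_l}\circ\cdots\circ T_{k_1}$ and $\mu_w^*=\mu_{k_1}^*\circ\cdots\circ\mu_{k_l}^*$, each factor being formed from the seed at which that mutation is performed.

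\begin{definition}
The \emph{cluster chambers} are the cones $\sigma_w=T_w^{-1}(\cC^+_{\bfs_w})$. The \emph{cluster monomials} of $\bfs_w$, expressed in $\bfs$, are the rational functions $\mu_w^*(z^{m'})$ with $m'\in\cC^+_{\bfs_w}\cap M^\circ$. The \emph{$g$-vector} of $\mu_w^*(z^{m'})$ is $T_w^{-1}(m')$.
\end{definition}

The \emph{cluster variables} of $\bfs_w$ are obtained by letting $m'$ run through the dual basis $\{f_j^w\}$ of that seed. Thus a cluster monomial is a monomial in them with non-negative exponents on the unfrozen ones.

\subsection{Generic points}
\label{subsec:generic}

A point of $M_\RR$ is \emph{generic} if it lies on no rational hyperplane, and \emph{subgeneric} if it lies on exactly one. Subgeneric points are dense in every rational hyperplane, and $T_k$ preserves both kinds of point. By a \emph{path} we mean a polygonal path with generic vertices, all of whose points are generic or subgeneric. Two generic points of a convex open set can be joined by a path in that set, since only countably many subspaces of codimension two have to be avoided.

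A line with rational direction $q$ through a generic point $x$ contains only generic and subgeneric points. Indeed, if it met a rational subspace $L$ of codimension two, then $x$ would lie in the proper rational subspace $L+\RR q$.

\section{Generalized cluster scattering diagrams}
\label{sec:diagrams}

\subsection{Walls and sections}

Let $N^+$ be the set of nonzero non-negative integer combinations of the $e_i$ with $i\in I_\uf$, and let $\deg n$ be the sum of the coordinates of $n$. By injectivity the $y_i$ are algebraically independent, so we can form the power series ring $R[[y]]$ in them. We write $E[q]$ for the coefficient of $z^q$ in a series $E$.

\begin{definition}
A \emph{wall} is a pair $(\fd,f_\fd)$, where $\fd\subseteq n^\perp$ is a closed convex rational polyhedral cone of codimension one in $M_\RR$, the vector $n\in N^+$ is primitive, and $f_\fd\in1+y^nR[[y^n]]$. The wall is \emph{outgoing} if $p(n)\notin\fd$. A \emph{scattering diagram} is a set of walls, only finitely many of which are nontrivial up to any given degree.
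\end{definition}

At a subgeneric point $x$, put $\varphi_x=\prod_{\fd\ni x}f_\fd$. Two diagrams are \emph{equivalent} if they have the same functions $\varphi_x$. Crossing $n^\perp$ at $x$, from the side where $n$ is positive to the side where it is negative, acts by the automorphism
\begin{equation}
\label{eq:cross}
z^q\longmapsto z^q\varphi_x^{\pair{n^\circ}{q}},
\end{equation}
and the opposite crossing acts by the inverse. In other words, $z^q$ is fixed if $q\in n^\perp$, and otherwise \emph{a crossing which leaves the side containing $q$ multiplies $z^q$ by $\varphi_x^{|\pair{n^\circ}{q}|}$}. Composing the crossings along a path $\gamma$, degree by degree, gives the \emph{path-ordered product} $\fp_\gamma$. The diagram is \emph{consistent} if $\fp_\gamma$ depends only on the endpoints of $\gamma$.

\begin{definition}
A \emph{generalized cluster scattering diagram} for $\bfs$ is a consistent diagram made up of the walls $(e_i^\perp,P_i(y_i))$ for $i\in I_\uf$, together with outgoing walls.
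\end{definition}

\begin{lemma}
\label{lem:walls}
Any generalized cluster scattering diagram has the following properties.
\begin{enumerate}[(1)]
\item Let $n\in N_\uf\setminus\{0\}$. At subgeneric $x\in n^\perp$ close enough to $p(n)$, the coefficient of $y^n$ in $\varphi_x$ is $a_{i,j}$ if $n=je_i$ with $1\le j\le r_i$, and is zero otherwise.
\item For $k\in I_\uf$, we have $\varphi_x=P_k(y_k)$ at every subgeneric $x\in e_k^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $n\in N^+$. Only finitely many walls in $n^\perp$ affect the coefficient, and the outgoing ones are closed sets which miss $p(n)$.

(2) Modulo the ideal $(y_i:i\ne k)$, all walls not contained in $e_k^\perp$ are trivial. A loop crossing $e_k^\perp$ only at $x$ and $x'$ therefore shows that $\varphi_x=\varphi_{x'}$. Now apply (1) to each $n=je_k$.
\end{proof}

\begin{definition}
A \emph{section} of a consistent diagram is a family $F=(F_x)$ of elements of $z^mR[[y]]$, for some fixed $m\in M^\circ$, indexed by the generic points, such that $F_{x'}=\fp_\gamma(F_x)$ for every path $\gamma$ from $x$ to $x'$.
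\end{definition}

Each coefficient $F_x[q]$ is affected by finitely many walls, so it is constant on the regions of a finite arrangement of rational hyperplanes. In particular, it is unchanged when $x$ is multiplied by a positive scalar, and $F$ has a well-defined value on each side of a subgeneric point. No wall meets the interior of $\cC^+_\bfs$, so $F$ is constant there. By consistency, this value can be prescribed freely, and it determines $F$.

\subsection{Existence}

The following classical result is needed for the theta functions to be defined at all. Nothing from its proof is used later.

\begin{theorem}[\cite{GS,KS14}]
\label{thm:existence}
Every seed has a generalized cluster scattering diagram.
\end{theorem}

\begin{proof}
For $n\in N^+$, define a derivation by $X_n(z^q)=\pair{n}{q}z^qy^n$. Then $[X_{n_1},X_{n_2}]=\{n_2,n_1\}X_{n_1+n_2}$, so the automorphisms $g=\exp\sum_nc_n(g)X_n$ with $c_n(g)\in R$ form a group. For $x\in M_\RR$, let $G_x^+$, $G_x^0$, $G_x^-$ be the subgroups involving only those $n$ for which $\pair{n}{x}$ is positive, zero, or negative. Solving degree by degree with the Baker--Campbell--Hausdorff formula gives a unique factorization $g=g_x^+g_x^0g_x^-$. For $x\in n^\perp$, the difference $c_n(g_x^0)-c_n(g)$ is a polynomial in the $c_{n_1}(g)$ with $\deg n_1<\deg n$, and this polynomial depends only on the signs of the numbers $\pair{n_1}{x}$ for these $n_1$.

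Write the automorphism of the wall $(e_i^\perp,P_i(y_i))$ as $\exp\sum_j\kappa_{je_i}X_{je_i}$, and put $\kappa_n=0$ for all other $n$. By the above, we can choose $g$ recursively so that $c_n(g^0_{p(n)})=\kappa_n$ for all $n$. For each $n\in N^+$, cut $n^\perp$ into closed cones by the other hyperplanes $n_1^\perp$ with $n_1\in N^+$ and $\deg n_1<\deg n$. Make each cone a wall with automorphism $\exp(c_n(g_x^0)X_n)$, where $x$ is in its relative interior. This is of the form \eqref{eq:cross}, since $\exp(cX_n)$ multiplies $z^q$ by $\exp(c\pair{n}{q}y^n)$. The total automorphism at a subgeneric point $x$ is then $g_x^0$.

Now work up to a fixed degree. If $x'$ is close to $x$, then $G_x^\pm\subseteq G_{x'}^\pm$, so the factorization at $x'$ is obtained by factoring $g_x^0$ further inside $G_x^0$. When $x$ is subgeneric, this shows that $g_{x'}^-$ equals $g_x^-$ on the positive side of $x$ and $g_x^0g_x^-$ on the negative side. Hence any path from $x'$ to $x''$ has $\fp_\gamma=g_{x''}^-(g_{x'}^-)^{-1}$, and the diagram is consistent.

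Next take $x=p(n)$. If $n_1+n_2=n$ and $\pair{n_1}{x}=0$, then $\{n_2,n_1\}=0$. So $X_n$ occurs in no bracket in the Lie algebra of $G_x^0$, and $c_n$ is additive on this group. It follows that $c_n(g_{x'}^0)=\kappa_n$ for all $x'\in n^\perp$ near $p(n)$. Thus, unless $n$ is a multiple of some $e_i$, the walls built from $n$ are outgoing or trivial, and we discard the trivial ones. Finally, $X_{je_i}$ occurs in no bracket at all, so $c_{je_i}(g_x^0)$ is constant on $e_i^\perp$. The walls in $e_i^\perp$ therefore combine to give $(e_i^\perp,P_i(y_i))$.
\end{proof}

\subsection{Mutation invariance}

\begin{theorem}[Analogue of Theorem 1.24 of \cite{GHKK}]
\label{thm:mutation}
Let $\fD$ and $\fD'$ be any generalized cluster scattering diagrams for $\bfs$ and $\bfs'=\mu_k(\bfs)$, with wall functions $\varphi$ and $\varphi'$. Then
\[
\varphi'_{T_kx}=T_\pm(\varphi_x)\qquad\text{for every subgeneric }x\in\cH_\pm .
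\]
\end{theorem}

\begin{proof}
Put $\rho=\sum_{i\in I_\uf\setminus\{k\}}d_if_i$, and call $\ell(n)=\pair{n}{\rho}$ the \emph{level} of $n\in N_\uf$. The vectors $e_k,e_k'$ have level zero, and the other unfrozen $e_i,e_i'$ have level one. So $\rho$ lies in both positive chambers, and every wall of $\fD$ or $\fD'$ not contained in $e_k^\perp$ has a normal of positive level. The maps $T_\pm$ fix $\rho$ and preserve levels.

Let $F$ and $F'$ be the sections of $\fD$ and $\fD'$ which equal $z^\rho$ on $\cC^+_\bfs$ and on $\cC^+_{\bfs'}$, respectively. For $x\in\cH_\pm$, put
\[
\widetilde F_x=T_\pm^{-1}(F'_{T_kx}),\qquad\widetilde\varphi_x=T_\pm^{-1}(\varphi'_{T_kx}).
\]
For $n\in N_\uf$, write $F_x(n)$ for the coefficient of $z^\rho y^n$ in $F_x$ and $\varphi_x(n)$ for the coefficient of $y^n$ in $\varphi_x$, and likewise with tildes. We claim that the following four properties hold for $(F,\varphi)$ and also for $(\widetilde F,\widetilde\varphi)$.
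\begin{enumerate}[(a)]
\item We have $F_x(n)=\delta_{n,0}$ if $\ell(n)\le0$. For any given $n$, the same holds when $x$ is close enough to $\rho$.
\item Let $x\in\cH_\pm$ be subgeneric. If $x\in n_0^\perp$ with $n_0\in N_\uf$ primitive of positive level, then $\varphi_x\in1+y^{n_0}R[[y^{n_0}]]$, and $F$ changes across $x$ by the rule \eqref{eq:cross} for $n_0$. Otherwise $\varphi_x=1$ and $F$ does not change.
\item For $q\in M^\circ\cap\cH_\pm$, crossing from $\cH_\pm$ into $\cH_\mp$ multiplies the part of $F$ supported on $q+\ZZ v_k$ by the polynomial $P_k(y_k)^{|\pair{d_ke_k}{q}|}$.
\item Suppose that $\ell(n)>0$ and that $p(n)$ lies in the closure of $\cH_\pm$. At subgeneric $x\in n^\perp\cap\cH_\pm$ close enough to $p(n)$, the coefficient $\varphi_x(n)$ is $a_{i,j}$ if $n=je_i$ with $1\le j\le r_i$, and is zero otherwise.
\end{enumerate}
In either diagram, the walls in $e_k^\perp$ fix $z^\rho$, while the other walls miss $\rho$ and only produce terms of positive level. This gives (a). Property (b) is the definition of a section, transferred to $\widetilde F$ by \eqref{eq:T}. Property (c) is Lemma \ref{lem:walls}(2), transferred by Lemma \ref{lem:identity}. Property (d) is Lemma \ref{lem:walls}(1). To transfer it, note that $T_kx$ is close to $T_kp(n)=p(T_\pm n)$. Moreover, for $j>0$ and $i\ne k$ we have $T_\pm n=je_i'$ if and only if $n=je_i$, because $T_k(jv_i)=jv_i'$ and both $T_k$ and $p$ are injective.

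We now deduce from (a)--(d) that $F_x(n)=\widetilde F_x(n)$ and $\varphi_x(n)=\widetilde\varphi_x(n)$ on $\cH_+\cup\cH_-$, by induction on the level. For $\ell(n)\le0$ this is contained in (a) and (b). Let $\ell(n)=L>0$, and put $\Delta_n(x)=F_x(n)-\widetilde F_x(n)$. When we cross $n_0^\perp$ from the positive side $x^+$ of a point $x$ as in (b), the coefficient $F(n)$ increases by
\[
\sum_{j\ge1}F_{x^+}(n-jn_0)\cdot\Bigl(\text{coefficient of }y^{jn_0}\text{ in }\varphi_x^{\pair{n_0^\circ}{\rho+p(n)}}\Bigr),
\]
and similarly with tildes. By (a), a summand vanishes unless $0<\ell(n-jn_0)<L$ or $n=jn_0$. In the first case it involves only coefficients of level less than $L$. In the second case it equals $\pair{n^\circ}{\rho}\varphi_x(n)$ plus a polynomial in coefficients of level less than $L$. By induction, the contributions of lower level cancel in $\Delta_n$.

Hence, inside $\cH_\pm$, the function $\Delta_n$ can change only across $n^\perp$, and it is constant on each of the two convex halves into which $n^\perp$ cuts $\cH_\pm$. The half where $n$ is positive contains points arbitrarily close to $\rho$, so $\Delta_n=0$ there by (a). Its value $c_\pm(n)$ on the other half is therefore
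\begin{equation}
\label{eq:jump}
c_\pm(n)=\pair{n^\circ}{\rho}\bigl(\varphi_x(n)-\widetilde\varphi_x(n)\bigr)\qquad\text{for every subgeneric }x\in n^\perp\cap\cH_\pm .
\end{equation}
Off $n^\perp$ we have $\varphi_x(n)=\widetilde\varphi_x(n)=0$, and $\pair{n^\circ}{\rho}$ is a positive integer. So it only remains to show that $c_\pm(n)=0$.

\medskip
\noindent\textbf{Case 1:} $p(n)$ lies in the closure of $\cH_\pm$. Since $n^\perp\ne e_k^\perp$, there are subgeneric points of $n^\perp\cap\cH_\pm$ arbitrarily close to $p(n)$. At such a point the right side of \eqref{eq:jump} vanishes by (d).

\medskip
\noindent\textbf{Case 2:} $p(n)\in\cH_\mp$. Every $n'\in n+\ZZ e_k$ has level $L$ and satisfies $p(n')\in\cH_\mp$. By Case 1, all of the functions $\Delta_{n'}$ vanish on $\cH_\mp$. Cross from $\cH_\mp$ into $\cH_\pm$ at a point near $-\rho$, where $n$ is negative. Property (c), with $q=\rho+p(n)\in\cH_\mp$, expresses $c_\pm(n)$ as a finite linear combination of values of the $\Delta_{n'}$ on $\cH_\mp$. Hence $c_\pm(n)=0$.
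\end{proof}

Together with Lemma \ref{lem:walls}(2), the theorem shows that $\fD$ is determined up to equivalence by any one choice of $\fD'$. So the diagram of a seed is unique up to equivalence, and we denote it by $\fD_\bfs$.

\begin{example}
Take $d_1=d_2=\epsilon_{12}=1$ in rank two, so that $v_1=(0,1)$ and $v_2=(-1,0)$. Let $P_1=1+at+bt^2+t^3$ and $P_2=1+t$. For $k=1$ we have $\rho=(0,1)$, and the vectors $n=e_2+je_1$ of level one all have $p(n)\in\cH_-$. By (d), the only wall in $\cH_-$ with a term of level one is $e_2^\perp$, so the level one part of $F$ just to the left of $-\rho$ is $z^\rho y_2$. By (c), just to the right of $-\rho$ it is $z^\rho y_2(1+ay_1+by_1^2+y_1^3)$. The wall functions on the rays through $(1,-1)$, $(1,-2)$ and $(1,-3)$ thus begin with
\[
1+ay_1y_2,\qquad 1+by_1^2y_2,\qquad 1+y_1^3y_2 .
\]
For $a=b$ this agrees with the running example of \cite{CKM}.
\end{example}

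\section{Broken lines and theta functions}
\label{sec:theta}

\begin{definition}
Let $m\in M^\circ$ and let $Q$ be generic. A \emph{broken line} in $\fD_\bfs$ with initial exponent $m$ and endpoint $Q$ is a continuous map $\gamma\colon(-\infty,0]\to M_\RR$ with $\gamma(0)=Q$, made of finitely many segments. Each segment carries a monomial $cz^q$ and has velocity $-q$, and the first carries $z^m$. Bends occur at subgeneric points $x$ of walls. At a bend on $n^\perp$, the monomial $cz^q$ is replaced by a term of $cz^q\varphi_x^{|\pair{n^\circ}{q}|}$. The \emph{theta function} $\vartheta_{Q,m}=\vartheta^\bfs_{Q,m}$ is the sum of the final monomials of these broken lines. In particular, $\vartheta_{Q,0}=1$.
\end{definition}

The endpoint is taken to be generic as in \cite[Theorem 3.5]{GHKK}. At a special endpoint a term can be lost, because the broken line which should carry it would pass through the singular locus of the diagram. For generic $Q$ this cannot happen, by Section \ref{subsec:generic} applied to each segment in turn, starting from the last.

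\subsection{Wall-crossing and mutation of theta functions}

\begin{theorem}[Analogue of Theorem 3.5 of \cite{GHKK}]
\label{thm:crossing}
For each $m\in M^\circ$, the family $(\vartheta_{Q,m})_Q$ is a section of $\fD_\bfs$.
\end{theorem}

\begin{proof}
Let $F$ be a section and $q\in M^\circ$. Among the finitely many walls which affect $F_x[q]$, only those lying in hyperplanes $n^\perp$ through $q$ come close to $q$. Such a wall fixes every monomial $z^{q-jp(n)}$, so it does not alter the coefficient of $z^q$. Hence $F_x[q]$ takes one value $\alpha_q(F)$ at all generic $x$ close enough to $q$.

Let $E^q$ be the section which equals $z^q$ on $\cC^+_\bfs$. Each of its values is $z^q$ times a series with constant term $1$. So $\alpha_q(E^q)=1$, and $\alpha_{q'}(E^q)=0$ for $q'\ne q$ unless $q'\in q+p(N^+)$. Starting from $E^m$ and subtracting multiples of the $E^{m+p(n)}$ in order of increasing $\deg n$, we obtain a section $F$ with values in $z^mR[[y]]$ such that
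\[
\alpha_q(F)=\delta_{q,m}\qquad\text{for all }q .
\]
We show that $F_Q[q]=\vartheta_{Q,m}[q]$ for all generic $Q$. Both sides vanish unless $q=m+p(n)$ with $n\in N^+\cup\{0\}$, and we use induction on $\deg n$.

For large $t$, the point $Q+tq$ is a positive multiple of a point close to $q$, so the coefficient of $z^q$ in $F$ there is $\delta_{q,m}$. Travel back along this ray to $Q$. Every crossing leaves the side containing $q$, and therefore
\begin{equation}
\label{eq:recursion}
F_Q[q]=\delta_{q,m}+\sum_x\sum_{j\ge1}c_{x,j}\,F_{x^q}[\,q-jp(n_x)\,].
\end{equation}
Here $x$ runs over the finitely many points where the ray meets a wall that is nontrivial up to degree $\deg n$. The vector $n_x\in N^+$ is the primitive normal of that wall, $x^q$ denotes the side of $x$ containing $q$, and $c_{x,j}$ is the coefficient of $y^{jn_x}$ in $\varphi_x^{|\pair{n_x^\circ}{q}|}$.

Put $q'=q-jp(n_x)$. Since $\pair{n_x}{q'}=\pair{n_x}{q}$, we may compute $F_{x^q}[q']$ at a generic point $x+\varepsilon q'$ with $\varepsilon>0$ small. By induction, it is the sum of the final coefficients of the broken lines which end at that point with exponent $q'$. Prolonging the last segment identifies these with the broken lines which arrive at $x$ with exponent $q'$. So the double sum in \eqref{eq:recursion} counts, according to their last bend, the broken lines which bend at least once and end at $Q$ with exponent $q$. The term $\delta_{q,m}$ counts the straight one. Thus $F_Q[q]=\vartheta_{Q,m}[q]$.
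\end{proof}

\begin{prop}[Analogue of Proposition 3.8 of \cite{GHKK}]
\label{prop:positive}
If $m\in\cC^+_\bfs\cap M^\circ$ and $Q\in\cC^+_\bfs$ is generic, then $\vartheta_{Q,m}=z^m$.
\end{prop}

\begin{proof}
Write the exponent of a broken line $\gamma$ at time $t$ as $m+p(n(t))$, with $n(t)\in N^+\cup\{0\}$. The function $\pair{n(t)}{\gamma(t)}$ is zero on the first segment. It is continuous, because at a bend $n(t)$ changes by a vector orthogonal to $\gamma(t)$. On each segment its derivative is $-\pair{n(t)}{m}\le0$. Hence $\pair{n(0)}{Q}\le0$, which forces $n(0)=0$. So $\gamma$ does not bend.
\end{proof}

\begin{prop}[Analogue of Proposition 3.6 of \cite{GHKK}]
\label{prop:lines}
Let $\bfs'=\mu_k(\bfs)$. For $m\in M^\circ$ and generic $Q\in\cH_\pm$, we have
$\vartheta^{\bfs'}_{T_kQ,\,T_km}=T_\pm(\vartheta^\bfs_{Q,m})$.
\end{prop}

\begin{proof}
Subdivide a broken line $\gamma$ in $\fD_\bfs$ at its crossings of $e_k^\perp$. Apply $T_\pm$ to each piece in $\cH_\pm$ and to the monomial on it. The velocities still match the exponents. The initial exponent becomes $T_km$, since $m$ lies in the closure of the half-space containing the unbounded piece. By Theorem \ref{thm:mutation} and \eqref{eq:T}, the bends allowed inside $\cH_\pm$ correspond in the two diagrams. By Lemmas \ref{lem:walls}(2) and \ref{lem:identity}, so do the terms available at a crossing of $e_k^\perp$, where going straight counts as choosing the constant term. The construction is reversible, so $\gamma\mapsto T_k\circ\gamma$ is a bijection between the two sets of broken lines.
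\end{proof}

\subsection{Cluster monomials}

\begin{theorem}
\label{thm:main}
Let $Q\in\cC^+_\bfs$ be generic, let $w$ be a sequence of mutations, and let $m\in\sigma_w\cap M^\circ$. Then $\vartheta_{Q,m}$ is a Laurent polynomial, and
\[
\vartheta_{Q,m}=\mu_w^*\bigl(z^{T_wm}\bigr).
\]
Every cluster monomial is of this form.
\end{theorem}

\begin{proof}
The last assertion follows from the formula, because $T_w$ maps $\sigma_w\cap M^\circ$ onto $\cC^+_{\bfs_w}\cap M^\circ$. We prove the rest by induction on the length of $w$, for all seeds at once. The empty sequence is Proposition \ref{prop:positive}.

Let $w=(k,w')$, and put $\bfs'=\mu_k(\bfs)$ and $m'=T_km$. Every generic $Q'\in\cC^+_{\bfs'}$ lies in $\cH_-$, where $T_k$ is the identity. By Proposition \ref{prop:lines} and induction,
\[
U:=\vartheta^\bfs_{Q',m}=\vartheta^{\bfs'}_{Q',m'}=\mu_{w'}^*\bigl(z^{T_wm}\bigr)
\]
is a Laurent polynomial independent of $Q'$. The chambers $\cC^+_{\bfs'}$ and $\cC^+_\bfs$ share a facet in $e_k^\perp$, since $e_i'$ and $e_i$ agree on that hyperplane. By Lemma \ref{lem:walls}(2), crossing this facet into $\cC^+_\bfs$ acts by $z^q\mapsto z^qP_k(y_k)^{-\pair{d_ke_k}{q}}$. Theorem \ref{thm:crossing} now shows that $V:=\vartheta^\bfs_{Q,m}$ is the expansion of the rational function $\mu_k^*(U)$ in increasing powers of $y_k$.

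In particular, $V$ is supported on finitely many lines $q+\ZZ v_k$, and on each of them the powers of $y_k$ are bounded below. On the other hand, Proposition \ref{prop:lines} gives
\[
T_+(V)=\vartheta^{\bfs'}_{T_kQ,\,m'}\in z^{m'}R[[y']],
\]
where $y_k'=y_k^{-1}$. As $T_+$ translates each line $q+\ZZ v_k$ along itself, the powers of $y_k$ on each line are also bounded above. Hence $V$ is a Laurent polynomial, and $V=\mu_k^*(U)=\mu_w^*(z^{T_wm})$.
\end{proof}

\subsection{The $g$-vectors}

\begin{theorem}[Analogue of Theorem 5.11 of \cite{GHKK}]
\label{thm:coherence}
Take arbitrary fixed data, a seed $\bfs$, a sequence $w$, and an index $i\in I$. In the basis $\{f_j\}$, the $i$-th coordinates of the $g$-vectors of the cluster variables of $\bfs_w$ are all non-negative or all non-positive.
\end{theorem}

\begin{proof}
These $g$-vectors lie in $\sigma_w$, and the $i$-th coordinate is $\pair{d_ie_i}{\cdot}$. Suppose first that $p$ is injective and $i\in I_\uf$. Let $W_\bfs$ be the set of subgeneric points at which $\varphi_x\ne1$ in $\fD_\bfs$. Theorem \ref{thm:mutation} and Lemma \ref{lem:walls}(2) give $T_w(W_\bfs)=W_{\bfs_w}$, so the interior of $\sigma_w$ misses $W_\bfs$. But $W_\bfs$ contains a dense subset of $e_i^\perp$. So the interior of $\sigma_w$, which is connected and dense in $\sigma_w$, lies on one side of $e_i^\perp$.

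In general, the $g$-vectors do not depend on the values $\{e_j,e_{j'}\}$ with $j$ and $j'$ both frozen. We may set these values to zero and unfreeze all indices, using any exchange polynomials for the new ones. Thus we may assume $I_\uf=I$. Now pass to principal coefficients. This is the lattice $N\oplus M^\circ$ with the form
\[
\{(n_1,m_1),(n_2,m_2)\}=\{n_1,n_2\}+\pair{n_1}{m_2}-\pair{n_2}{m_1},
\]
with unfrozen basis vectors $(e_j,0)$ and frozen basis vectors $(0,f_j)$, both of which are assigned the integer $d_j$. The injectivity assumption holds for this data. Restriction of linear forms to $N$ intertwines the maps $T_w$ for the two sets of data, and it carries the cluster chamber of $w$ onto $\sigma_w$. So the claim follows from the first case.
\end{proof}

\end{document}
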